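\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\mathop{\rm tr}}
\newcommand{\cE}{{\cal E}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}

\begin{document}

\begin{titlepage}
\begin{center}
{\Large \bf Noncommutative $Q$-balls at arbitrary $\theta$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{10mm}
\begin{abstract}
We prove that noncommutative U(1) scalar field theory in (2+1) dimensions
has $Q$-balls of absolutely minimal energy for every value of the
noncommutativity parameter $\theta$ and every charge above a critical one.
All of them are radially symmetric, and they are stable under the full
nonlinear evolution. For the sextic potential we find the critical charge
exactly, and it does not depend on $\theta$. The ``excited $Q$-balls''
known at infinite $\theta$ continue to nonlinearly stable solutions at
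large finite $\theta$. We also show, with no symmetry assumption, that
static solitons do not exist at small $\theta$, which answers a question of
Durhuus, Jonsson and Nest.
\end{abstract}
\end{titlepage}

A lump of scalar field in two space dimensions can be kept from collapsing
by a conserved charge, which gives a $Q$-ball \cite{FLS,Col}, or by
noncommutativity of the coordinates, which gives the soliton of Gopakumar,
Minwalla and Strominger (GMS) \cite{GMS}. Kiem, Kim and Kim \cite{KKK}
combined the two mechanisms. In the limit $\theta\to\infty$, where the
gradient energy drops out, they built $Q$-balls from projection operators,
computed the Hessian of the energy, and compared the energy with that of
free mesons. They also found classically stable ``excited $Q$-balls'', in
which one eigenvalue of the field sits at a maximum of the effective
potential. In this paper we keep the gradient energy, assume no symmetry of
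the field, and solve the existence and stability problem for every
$\theta>0$.

Earlier work at finite $\theta$ is mostly about radial solutions. Durhuus,
Jonsson and Nest \cite{DJN1,DJN2} constructed radial GMS solitons at large
$\theta$ and studied the positivity of their second variation. They excluded
radial solitons, and smooth families of solitons, at small $\theta$, and
asked whether all solitons can be excluded there. Krueger and Soffer
\cite{KS} constructed radial standing waves for a power nonlinearity at
large frequency. Xiong \cite{Xio} wrote down the radial $Q$-ball equation at
finite $\theta$ and argued from its continuum limit that $Q$-balls persist
as $\theta\to0$. These works do not determine the lowest state of given
charge, nor do they control the nonlinear evolution. The commutative proofs
\cite{Col,BBBM} do not carry over, because they use pointwise operations and
rescalings of space, which do not respect the $*$-product.

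Our main tool is a rearrangement inequality with a remainder. Placing the
eigenvalues of a positive operator in decreasing order in the oscillator
basis does not increase its gradient energy. This is contained in the work
of Beigi and Rahimi-Keshari \cite{BR}, which builds on De Palma, Trevisan
and Giovannetti \cite{DTG}; for projectors it is the Bogomolny bound of
\cite{GHS}. The comparison of a general operator with its modulus goes back
to Araki and Yamagami \cite{AY}. We keep the terms that these arguments
discard and show that they locate the field up to a translation and a phase.

We consider the model of \cite{KKK}. The field is an operator $\phi$ on the
Fock space of $a=(\hat x+i\hat y)/\sqrt{2\theta}$, with $[a,a^\dagger]=1$
and $\int d^2x=2\pi\theta\tr$. Let $\|\cdot\|_2$ be the Hilbert--Schmidt
norm and $|\phi|=(\phi^\dagger\phi)^{1/2}$; inside integrals over the plane
the bars denote the ordinary modulus. The energy and charge are
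\begin{equation}
E=\frac12\int|\dot\phi|^2+2\pi D(\phi)+2\pi\theta\tr V(|\phi|),\qquad
Q={\rm Im}\int\bar\phi\,\dot\phi ,
\end{equation}
where
\begin{equation}
D(\phi)=\frac1{4\pi}\int|\nabla\phi|^2=\|[a,\phi]\|_2^2
=\|[a,\phi^\dagger]\|_2^2,\qquad
V(s)=\frac12m^2s^2+\sum_{k=2}^{K}\frac{b_k}{(k!)^2}s^{2k}.
\end{equation}
Throughout we take $Q>0$, $b_K>0$, and impose Coleman's condition
\begin{equation}\label{col}
0<\omega_0^2\equiv\min_{s>0}\frac{2V(s)}{s^2}<m^2 .
\end{equation}
The phase space is $H^1\times L^2$. Since the operator norm is bounded by
$\|\cdot\|_2$, the nonlinear term of the field equation is Lipschitz on
bounded subsets of $L^2$. The standard theory of semilinear wave equations
\cite{Seg} then gives unique local solutions, continuous in time and
conserving $E$ and $Q$. They are global, because by (\ref{col}) the energy
controls the $H^1\times L^2$ norm.

Let $E(Q)$ be the infimum of the energy over all data of charge $Q$, and
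call data that attain it a ground state. A set of data is {\em stable} if
for every $\epsilon>0$ all solutions that start close enough to it in
$H^1\times L^2$ stay within $\epsilon$ of it for all times. A single
solution is stable if its orbit under translations and U(1) rotations is.
The perturbations need not be radial and need not preserve the charge. We
shall prove the following.

\begin{itemize}
\item[(i)] For every $\theta>0$ there is a $Q_c\in(0,\infty)$ such that
ground states exist for $Q>Q_c$ and do not exist for $Q<Q_c$. For $Q>Q_c$
every ground state is, up to a translation and a phase,
\begin{equation}\label{shape}
\phi=e^{i\omega t}\sum_{n\ge0}s_n\ket n\bra n,\qquad
s_0>s_1>s_2>\cdots>0,\qquad 0<\omega<m .
\end{equation}
\item[(ii)] For $Q>Q_c$ the set of ground states is stable, $E(Q)<mQ$, and
$E(Q)<E(Q_1)+E(Q-Q_1)$ for $0<Q_1<Q$. Except for at most countably many $Q$,
there are only finitely many ground state profiles $(s_n)$, and each ground
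state is stable by itself.
\item[(iii)] Every $\theta=\infty$ solution with nonincreasing eigenvalues
and positive definite radial Hessian, excited or not, continues at fixed
$Q/\theta$ to a stable solution of the form (\ref{shape}) for all large
$\theta$.
\item[(iv)] For the sextic potential, $K=3$, and every $\theta>0$,
\begin{equation}\label{Qc}
Q_c=\frac{mN_T}{|b_2|},\qquad N_T=\int T^2\simeq11.70 ,
\end{equation}
where the Townes profile $T$ is the positive decaying radial solution of the
commutative equation $-\nabla^2T+T=T^3$. There is no ground state at
$Q=Q_c$.
\item[(v)] Suppose the minimum in (\ref{col}) is attained at a single point
$\lambda$ and is nondegenerate, as it is for $K=3$. Then as $Q\to\infty$ at
fixed $\theta$,
\begin{equation}\label{thin}
E(Q)=\omega_0Q+2\pi R\sigma+{\cal O}(1),\quad
\pi R^2=\frac{Q}{\omega_0\lambda^2},\quad
\sigma=\int_0^\lambda\!\sqrt{2V-\omega_0^2s^2}\,ds .
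\end{equation}
\item[(vi)] There is a constant $M$, depending only on $V$, such that every
nonzero finite energy solution $e^{i\omega t}\chi$, radial or not, has
\begin{equation}\label{window}
\omega^2\ge\omega_0^2-\tfrac14M^2\theta .
\end{equation}
In particular there are no static solitons for $\theta<4\omega_0^2/M^2$.
\end{itemize}

We begin with the rearrangement inequality. For a real sequence $s$ we write
\begin{equation}
\hat s=\sum_ns_n\ket n\bra n,\qquad d_n=s_n-s_{n+1},\qquad
D(s)=D(\hat s)=\sum_n(n+1)d_n^2 .
\end{equation}
Let $\phi=\sum_ns_n\ket{u_n}\bra{v_n}$, with $s_0\ge s_1\ge\cdots\ge0$, be
the singular value decomposition of a field in $H^1$. The vectors $u_n,v_n$
with $s_n>0$ lie in the domain of $a$ and $a^\dagger$. Indeed, for
$X=\hat x,\hat y$ the translate $e^{itX}\phi e^{-itX}$ is norm
differentiable in $t$. By the contour integral formula, so is the translate
of each eigenprojection of $\phi\phi^\dagger$ or $\phi^\dagger\phi$ with
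nonzero eigenvalue. Such a projection therefore preserves the dense domain
of $X$, and having finite rank, it has its range inside that domain.

Complete these two families of vectors to orthonormal bases. The added
vectors are assigned $s=0$ and are ordered after all the others. The matrix
elements
\begin{equation}
\alpha_{ij}=\bra{u_i}a\ket{u_j},\qquad \beta_{ij}=\bra{v_i}a\ket{v_j}
\end{equation}
are defined unless both vectors are added ones, and
\begin{equation}
\bra{u_i}[a,\phi]\ket{v_j}=s_j\alpha_{ij}-s_i\beta_{ij},\qquad
\bra{v_i}[a,\phi^\dagger]\ket{u_j}=s_j\beta_{ij}-s_i\alpha_{ij},
\end{equation}
where a term with vanishing coefficient is omitted. The squared moduli of
the two expressions add up to
$(s_i-s_j)^2(|\alpha_{ij}|^2+|\beta_{ij}|^2)
+2s_is_j|\alpha_{ij}-\beta_{ij}|^2$. Hence
\begin{equation}\label{AY}
2D(\phi)\ge A_u+A_v+2\sum_{i,j}s_is_j|\alpha_{ij}-\beta_{ij}|^2,\qquad
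A_u=\sum_{i,j}(s_i-s_j)^2|\alpha_{ij}|^2 ,
\end{equation}
with $A_v$ defined likewise from $\beta$. Summing
$\|a^\dagger u_i\|^2-\|au_i\|^2=1$ over $i\le k$ gives, when $s_k>0$,
\begin{equation}\label{flux}
\sum_{i\le k<j}\left(|\alpha_{ij}|^2-|\alpha_{ji}|^2\right)=k+1 .
\end{equation}
We multiply (\ref{flux}) by $d_k^2$ and sum over $k$. With
$c_{ij}=\sum_{i\le k<j}d_k^2\le(s_i-s_j)^2$, all sums converge absolutely,
and
\begin{equation}
A_u-D(s)=\sum_{i<j}\Big\{\big[(s_i-s_j)^2-c_{ij}\big]|\alpha_{ij}|^2
+\big[(s_i-s_j)^2+c_{ij}\big]|\alpha_{ji}|^2\Big\}.
\end{equation}
Since $s_i-s_j=\sum_{i\le k<j}d_k$, the first bracket is at least
$2d_id_{i+1}$ for $j>i+1$, and the second is at least $2d_i^2$. Let $\Pi_i$
project on the orthogonal complement of $u_0,\dots,u_i$. We obtain
\begin{gather}
D(\phi)-D(s)\ \ge\ B_u+B_v+\sum_{i,j}s_is_j|\alpha_{ij}-\beta_{ij}|^2,
\label{key}\\
B_u=\sum_i\left(d_i^2\|\Pi_iau_i\|^2
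+d_id_{i+1}\|\Pi_{i+1}a^\dagger u_i\|^2\right),\nonumber
\end{gather}
and $B_v$ is the same expression for the $v_i$.

The remainder in (\ref{key}) implies the following rigidity property.
\begin{itemize}
\item[(R)] Let $s\in\ell^2$ be strictly decreasing, with $D(s)<\infty$. If
the singular values $s^\nu$ of $\phi^\nu$ converge to $s$ in $\ell^2$, and
both $D(\phi^\nu)$ and $D(s^\nu)$ converge to $D(s)$, then
$\phi^\nu\to\hat s$ in $H^1$ after suitable translations and U(1) rotations.
\end{itemize}
To prove it we drop the label $\nu$. Each $d_i$ has a positive limit, so
(\ref{key}) shows that $\Pi_iau_i$, $\Pi_{i+1}a^\dagger u_i$ and
$\alpha_{ij}-\beta_{ij}$ tend to zero for fixed $i,j$. A translation shifts
$a$ by a constant, and we use it to set $\alpha_{00}=0$. We fix the common
phase of $u_n$ and $v_n$ by $\langle n|u_n\rangle\ge0$ and claim that
\begin{equation}\label{ind}
u_n\to\ket n,\qquad au_n\to a\ket n
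\end{equation}
in norm. For $n=0$ this follows from $au_0=\Pi_0au_0\to0$ and the spectral
gap of $a^\dagger a$. Assume it up to $n$. Since
$\|a^\dagger w\|^2=\|aw\|^2+\|w\|^2$, we also have
$a^\dagger u_i\to\sqrt{i+1}\ket{i+1}$ for $i\le n$. Then
$\Pi_{n+1}\ket{n+1}\to0$, which forces $u_{n+1}\to\ket{n+1}$. Using
$\alpha_{i,n+1}=\langle a^\dagger u_i|u_{n+1}\rangle$ and
$\Pi_{n+1}au_{n+1}\to0$, we find
\begin{equation}
au_{n+1}=\sqrt{n+1}\,\ket n+\alpha_{n+1,n+1}u_{n+1}+o(1).
\end{equation}
The component of the left side along $\ket{n+1}$ is
$\sqrt{n+2}\,\langle n+2|u_{n+1}\rangle\to0$. Thus $\alpha_{n+1,n+1}\to0$,
and (\ref{ind}) holds for $n+1$.

Because $\beta_{00}\to0$, the same induction gives (\ref{ind}) for
$e^{-i\gamma_n}v_n$ with some $\nu$-dependent phases $\gamma_n$. From
$\alpha_{n,n+1}-\beta_{n,n+1}\to0$ we get
$e^{i(\gamma_{n+1}-\gamma_n)}\to1$, and a U(1) rotation sets $\gamma_0=0$.
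Each term of the singular value decomposition now converges, and the tails
are uniformly small, so $\phi\to\hat s$ in $L^2$. The $H^1$ norms converge
by assumption, which completes the proof of (R).

We can now construct the $Q$-balls. With
$I=\int|\phi|^2=2\pi\theta\sum s_n^2$, the energy of any data of charge $Q$
is
\begin{gather}
E=\cE_Q(s)+\frac12\int\Big|\dot\phi-i\frac QI\phi\Big|^2
+2\pi\big[D(\phi)-D(s)\big],\label{split}\\
\cE_Q(s)=\frac{Q^2}{2I}+2\pi D(s)+2\pi\theta\sum_nV(s_n).\nonumber
\end{gather}
The last two terms of (\ref{split}) are nonnegative, so $E(Q)$ is the
infimum of $\cE_Q$. It can be taken over all real sequences or over the
nonincreasing ones. Critical points satisfy the radial equation \cite{Xio}
\begin{equation}\label{rec}
(n+1)d_n-nd_{n-1}=f(s_n),\qquad
f(s)=\frac\theta2\left[\omega^2s-V'(s)\right],
\end{equation}
with $\omega=Q/I$, and then $e^{i\omega t}\hat s$ solves the field equation.

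Any nonzero nonincreasing $\ell^2$ solution of (\ref{rec}) is strictly
decreasing and has $\omega^2<m^2$. For the first property, suppose $d_n=0$.
Then $-nd_{n-1}=f(s_n)=f(s_{n+1})=(n+2)d_{n+1}$, so both sides vanish.
Repeating the step makes $s$ constant, hence zero. For the second, suppose
$\omega^2\ge m^2$, so that $f(s_k)\ge-Cs_k^3$. As $\sum d_k<\infty$, the
numbers $(k+1)d_k$ tend to zero along a subsequence. Summing (\ref{rec}) up
to such $k$ gives
\begin{equation}
(n+1)d_n\le C\sum_{k>n}s_k^3\le Cs_n\sum_{k>n}s_k^2\le\frac{s_n}4
\end{equation}
for large $n$. This implies $s_n\ge cn^{-1/4}$, which is not square
summable. Here and below $C$ and $c$ are positive constants that may change
from line to line.

The inequality $\omega<m$ prevents charge from escaping to infinity. Assume
$E(Q)<mQ$, and let $s^\nu$ be nonincreasing with $\cE_Q(s^\nu)\to E(Q)$. By
(\ref{col}), $I$ and $D$ are bounded, and so $s_n^\nu\le C/\sqrt{n+1}$. A
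subsequence converges to some $s$, weakly in the norm $(I+D)^{1/2}$ and
strongly in $\ell^p$ for $p>2$. The limit is not zero, since otherwise
$E(Q)\ge\liminf(Q^2/2I+m^2I/2)\ge mQ$. Put $r^\nu=s^\nu-s$, and pass to a
subsequence with $I(r^\nu)\to I'$ and $D(r^\nu)\to D'$. For real $\tau$, and
any $t$ that differs from $s$ in finitely many entries,
$\cE_Q(t+\tau r^\nu)$ converges to
\begin{equation}
\frac{Q^2}{2[I(t)+\tau^2I']}+\tau^2\Big(\frac12m^2I'+2\pi D'\Big)
+2\pi D(t)+2\pi\theta\sum_nV(t_n).
\end{equation}
This is at least $E(Q)$, with equality at $t=s$, $\tau=1$. Variation of $t$
gives (\ref{rec}) with $\omega=Q/[I(s)+I']$, so $s$ is strictly decreasing
and $\omega<m$. Variation of $\tau$ gives
\begin{equation}
(m^2-\omega^2)I'+4\pi D'=0 .
\end{equation}
Therefore $I'=D'=0$, and $s$ is a minimizer. Together with (\ref{split}) and
(R), this proves the following compactness property.
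\begin{itemize}
\item[(C)] If $E(Q)<mQ$, any sequence of data with charges $Q_\nu\to Q$ and
energies tending to $E(Q)$ has a subsequence which, after translations and
U(1) rotations, converges in $H^1\times L^2$ to a ground state of the form
(\ref{shape}).
\end{itemize}
The varying charge is harmless, because $I\ge Q_\nu^2/2E$ is bounded below
and hence $\cE_{Q_\nu}(s^\nu)-\cE_Q(s^\nu)\to0$. A constant sequence in (C)
shows that every ground state has the form (\ref{shape}).

It remains to find when $E(Q)<mQ$. The sequences $s_n\propto e^{-n/L}$ with
$I=Q/m$ and $L\to\infty$ show that $E(Q)\le mQ$ always. As an infimum of
affine functions of $Q^2$, the function $E$ is concave in $Q^2$ and so
continuous. If a ground state exists at $Q$, its singular values solve
(\ref{rec}) with $\omega<m$, and
\begin{equation}\label{slope}
E(Q+\epsilon)\le E(Q)+\omega\epsilon+\frac{\epsilon^2}{2I}<E(Q)+m\epsilon
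\end{equation}
for small $\epsilon>0$. Thus a negative minimum of $E(Q)-mQ$ on a closed
interval can only lie at its right end. It follows that the set where
$E(Q)<mQ$ is a half-line $(Q_c,\infty)$, and (\ref{slope}) also excludes
ground states for $Q<Q_c$.

To see that $Q_c<\infty$, let $\lambda$ attain the minimum in (\ref{col}).
Take $s_n=\lambda$ for $n\le N$, let $s_n$ fall linearly to zero over the
next $\lceil\sqrt N\,\rceil$ levels, and choose $Q=\omega_0I$. Then
$\cE_Q=\omega_0Q+{\cal O}(\sqrt Q)$, which is below $mQ$ for large $N$. This
proves (i), apart from $Q_c>0$, which we obtain below along with
(\ref{Qc}).

We turn to stability, following the scheme of Cazenave and Lions \cite{CL}.
Suppose the set of ground states is not stable for some $Q>Q_c$. Then there
are solutions whose initial distance from it tends to zero, but whose
distance at some times $t_\nu$ is at least a fixed $\epsilon$. By the
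conservation laws, the data at the times $t_\nu$ satisfy the hypotheses of
(C), which is a contradiction.

Fission is excluded in the same way. Suppose $E(Q_1)+E(Q-Q_1)\le E(Q)$.
Choose almost minimizing data of charges $Q_1$ and $Q-Q_1$, translate one of
them far away, and add. The translates tend weakly to zero, and their
products with a fixed Hilbert--Schmidt operator tend to zero in
$\|\cdot\|_2$, so energy and charge are additive in the limit. By taking the
separations large enough we obtain a minimizing sequence made of two
receding lumps, each with $I$ bounded below. This contradicts (C).

For the last part of (ii), concavity shows that $E(Q)$ is differentiable
outside a countable set. At a point of differentiability the first
inequality in (\ref{slope}), which holds for both signs of $\epsilon$, gives
all ground states the same frequency $\omega=E'(Q)$. Write (\ref{rec}) as
${\cal L}s=f(s)$, where ${\cal L}\ge0$ is the self-adjoint operator on
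$\ell^2$ with quadratic form $D$. By (C) and this equation, the ground state
profiles form a compact set in the graph norm of ${\cal L}$. If the set is
infinite, choose an accumulation point $s$ with the largest $s_0$.

The linearization ${\cal L}-f'(s)$ is a compact perturbation of
${\cal L}+\theta(m^2-\omega^2)/2$, so it is Fredholm of index zero. Its
kernel is nontrivial, or $s$ would be an isolated solution. By the
three-term recursion, a vector in the kernel is determined by its zeroth
entry. The Lyapunov--Schmidt reduction therefore puts all solutions near $s$
on an analytic curve through $s$, parametrized by the zeroth entry. The
analytic function $\cE_Q$ equals $E(Q)$ at points of the curve that
accumulate at $s$, hence on the whole curve. Every number slightly above
$s_0$ is then the largest singular value of a ground state. By compactness
there is an accumulation point with larger zeroth entry, a contradiction. So
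the profiles are finite in number. We now use Mirsky's inequality \cite{Mir}
for the singular values,
\begin{equation}\label{mir}
\|s(\phi)-s(\phi')\|_{\ell^2}\le\|\phi-\phi'\|_2 .
\end{equation}
It shows that the orbits of different profiles are a positive distance
apart. A solution that stays near their union cannot pass from one to
another, and (ii) follows.

Excited $Q$-balls need only be local minima, but (R) applies to them as
well. Fix $q=Q/2\pi\theta$ and write
\begin{equation}
\frac{\cE_Q(s)}{2\pi\theta}=e(s)+\frac{D(s)}\theta,\qquad
e(s)=\frac{q^2}{2\sum s_n^2}+\sum_nV(s_n).
\end{equation}
The solutions of \cite{KKK} are the finitely supported critical points
$s^\infty$ of $e$, and the stability matrix used there is $2\pi\theta$ times
the Hessian of $e$. Let $s^\infty$ be nonincreasing with positive definite
Hessian. Outside a finite block the Hessian is a multiple of the identity,
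so there are $\kappa>0$ and $0<r<\|s^\infty\|$ such that $e''\ge\kappa$ on
the closed $\ell^2$ ball of radius $r$ around $s^\infty$. Since $D$ is
convex and lower semicontinuous, $\cE_Q$ has a unique minimizer $s$ in this
ball, and
\begin{equation}\label{conv}
\|s-s^\infty\|^2\le\frac{2D(s^\infty)}{\kappa\theta},\qquad
\cE_Q(t)-\cE_Q(s)\ge\pi\theta\kappa\,\|t-s\|^2
\end{equation}
for all $t$ in the ball. The decreasing rearrangement of $(|s_n|)$ is in the
ball by (\ref{mir}) and has no larger energy by (\ref{key}), so it equals
$s$. For $\theta>2D(s^\infty)/\kappa r^2$ the minimizer is interior. It then
solves (\ref{rec}) and gives a solution of the form (\ref{shape}).

Now take solutions whose initial data converge to this one. Their singular
values move continuously in time by (\ref{mir}). While they are in the ball,
(\ref{split}), (\ref{conv}) and the conservation laws keep them within
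$o(1)$ of $s$, so they never reach its boundary. Along any sequence of times
we thus have $s^\nu\to s$ and $\cE_Q(s^\nu)\to\cE_Q(s)$, hence
$D(s^\nu)\to D(s)$, while the last two terms of (\ref{split}) tend to zero.
By (R) the solution is stable, which is (iii).

The condition $E(Q)<mQ$ forbids decay into free mesons at tree level, and is
the criterion of quantum stability used in \cite{KKK}. We now determine
exactly when it holds for the sextic potential
\begin{equation}
V=\frac12m^2s^2-\frac g4s^4+\frac h6s^6,\qquad g=-b_2>0,\quad
h=\frac{b_3}6,\quad \omega_0^2=m^2-\frac{3g^2}{16h}.
\end{equation}
We use Weinstein's inequality \cite{Wei} for ordinary functions,
$\int|w|^4\le(2/N_T)\int|w|^2\int|\nabla w|^2$, and the identities
$\int|\nabla T|^2=\frac12\int T^4=N_T$. The Fourier transform of
$\bar\phi*\phi$ is the usual convolution integral with a $\theta$-dependent
phase inserted. As in the treatment of twisted convolutions in \cite{KR}, we
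bound it by taking absolute values. If $w$ has Fourier transform
$|\tilde\phi|$, the transform of $\bar\phi*\phi$ is bounded in modulus by
that of $|w|^2$. Since $w$ and $\phi$ have the same $L^2$ and gradient
norms, Plancherel's theorem gives
\begin{equation}\label{GN}
2\pi\theta\sum_ns_n^4=\int|\bar\phi*\phi|^2\le\int|w|^4
\le\frac{8\pi}{N_T}\,I\,D(\phi).
\end{equation}
With $y=1-N_T/gI$, all data of charge $Q$ therefore obey
\begin{equation}\label{low}
E-mQ\ge\frac{(mI-Q)^2}{2I}
+2\pi\theta\sum_n\Big(\frac h6s_n^6-y\,\frac g4s_n^4\Big).
\end{equation}
The right side is positive if $y\le0$. If $y>0$, each summand is at least
$-\frac12y^2(m^2-\omega_0^2)s_n^2$. If in addition $Q\le mN_T/g$, then
$mI-Q\ge myI$, and (\ref{low}) gives $E-mQ\ge\frac12\omega_0^2y^2I>0$. Hence
for $Q\le mN_T/g$ the infimum $E(Q)=mQ$ is not attained.

For $Q>mN_T/g$, take $\phi=(A/L)\,T(x/L)$ with $A^2N_T=Q/m$, and
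$\dot\phi=im\phi$. Rescaling the momenta replaces $\theta$ by $\theta/L^2$
in the phase. By dominated convergence,
$L^2\int|\bar\phi*\phi|^2\to2A^4N_T$ as $L\to\infty$. The operator norm of
$\phi$ is at most $(2\pi)^{-2}\int|\tilde\phi|={\cal O}(L^{-1})$, so the
sextic term is ${\cal O}(L^{-4})$. Thus
\begin{equation}
L^2(E-mQ)\to\tfrac12A^2N_T(1-gA^2)<0 ,
\end{equation}
which proves (iv). The critical charge is invisible in the limit taken in
\cite{KKK}, where $Q$ grows in proportion to $\theta$.

A general potential satisfies $V\ge\frac12m^2s^2-\frac14g's^4$ for some
$g'>0$. By (\ref{GN}), $E<mQ$ then requires $I>N_T/g'$, while
$\frac12\omega_0^2I\le E$. So $Q_c\ge\omega_0^2N_T/2mg'>0$, which completes
(i).

We next consider large charge. Let $W=V-\frac12\omega_0^2s^2$. Under the
hypothesis of (v), $W\ge cs^2(s^2-\lambda^2)^2$ for all $s$, and $\sqrt W$
is smooth on $[0,\lambda]$ with simple zeros at the ends. In terms of
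$N=Q/2\pi\theta\omega_0\lambda^2$ and $S=\sum s_n^2$,
\begin{equation}
\varepsilon(s)\equiv\frac{\cE_Q(s)-\omega_0Q}{2\pi\theta}
=Y+\frac{D(s)}\theta+\sum_nW(s_n),\qquad
Y=\frac{\omega_0^2(N\lambda^2-S)^2}{2S}.
\end{equation}
Put $F(t)=\int_0^t\sqrt W$ and $\ell=\sqrt{N/\theta}$. Then (\ref{thin})
says that $\min\varepsilon=2\ell F(\lambda)+{\cal O}(1)$.

For the upper bound, let $\psi'=-\sqrt{W(\psi)}$ be the kink from $\lambda$
to $0$. It approaches its limits exponentially, and
$\int\psi'^2=\int W(\psi)=F(\lambda)$. Take $s_n=\psi(z_n)$ with
$z_n=(n-N)/\ell$. Then $S=N\lambda^2+{\cal O}(\ell)$, so $Y={\cal O}(1)$.
Since $W(\psi)$ has bounded variation,
$\sum W(s_n)\le\ell F(\lambda)+{\cal O}(1)$. Finally,
$d_n^2\le\ell^{-1}\int_{z_n}^{z_{n+1}}\psi'^2$ gives
\begin{equation}
\frac{D(s)}\theta\le\frac1{\theta\ell}\int(N+1+\ell|z|)\,\psi'^2dz
=\ell F(\lambda)+{\cal O}(1).
\end{equation}

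For the lower bound, let $s$ be a ground state profile. By the upper bound,
$Y$, $D$ and $\sum W(s_n)$ are ${\cal O}(\sqrt N)$, and so $S={\cal O}(N)$.
Let $n_*={\cal O}(N)$ be the number of $s_n\ge\lambda/2$, and let
$Z=\sum_{s_n>\lambda}W(s_n)$. The levels $n\ge n_*$ contribute
${\cal O}(\sqrt N)$ to $S$, and
$\sum_{s_n>\lambda}(s_n^2-\lambda^2)\le C\sqrt{NZ}$ by the Schwarz
inequality. Therefore
$N\lambda^2-C\sqrt{NY}\le S\le n_*\lambda^2+C\sqrt N(1+\sqrt Z)$, which
implies
\begin{equation}\label{nstar}
\sqrt{n_*}\ge\sqrt N-C(1+\sqrt Y+\sqrt Z).
\end{equation}
In particular $n_*\ge N/2$ for large $N$. Let $t_n=\min(s_n,\lambda)$ and
$k=\lfloor n_*/2\rfloor$. We complete the square as in the theory of phase
boundaries \cite{Mod}, and use that $\sqrt W$ is Lipschitz:
\begin{equation}
\frac{n+1}\theta d_n^2+W(t_n)\ge2\sqrt{\frac{n+1}\theta}
\left[F(t_n)-F(t_{n+1})-Cd_n^2\right].
\end{equation}
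Summed over $n\ge k$, the last term contributes
${\cal O}(D/\sqrt k)={\cal O}(1)$. With $G_n=F(\lambda)-F(t_n)$, summation
by parts gives
\begin{equation}
\sum_{n\ge k}\sqrt{n+1}\,[F(t_n)-F(t_{n+1})]\ge\sqrt{n_*}\,F(\lambda)
-\sqrt k\,G_k-\frac1{\sqrt k}\sum_{k\le n<n_*}G_n .
\end{equation}
For $n<n_*$ we have $G_n\le CW(t_n)$, so the last sum is
${\cal O}(\sqrt N)$. Since $G_n$ is nondecreasing, also
$G_k={\cal O}(N^{-1/2})$. Using $\sum W(s_n)=Z+\sum W(t_n)$ and
(\ref{nstar}), we conclude that
\begin{equation}
\varepsilon\ge2\ell F(\lambda)+Y+Z-C(1+\sqrt Y+\sqrt Z)
\ge2\ell F(\lambda)-C .
\end{equation}
This proves (v). The volume term agrees with \cite{KKK}, and the surface
tension has its commutative value for every $\theta$. The projector
$\lambda\sum_{n<N}\ket n\bra n$ does not achieve even the volume term at
finite $\theta$, since its gradient energy is $Q/\theta\omega_0$.

Finally we show that at small $\theta$ the charge is indispensable. A bound
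like (\ref{window}) was anticipated in \cite{Xio}, where a formal virial
relation was also written down. We shall use an exact one. Let
$\omega^2<\omega_0^2$ and $U=V-\frac12\omega^2s^2$. The hermitian operator
\begin{equation}\label{Phi}
\Phi=\begin{pmatrix}0&\chi\\ \chi^\dagger&0\end{pmatrix}
\quad\mbox{satisfies}\quad -\nabla^2\Phi+U'(\Phi)=0 ,
\end{equation}
so it lies in $H^2$. Let $e_i$ be an eigenbasis with eigenvalues $\rho_i$,
and now put $\alpha_{ij}=\bra{e_i}a\ket{e_j}$. As before, $e_i$ is in the
domain of $a$ when $\rho_i\ne0$, and terms with $\rho_i=\rho_j=0$ are
omitted from all sums. If $\rho_0$ is the largest eigenvalue, testing
(\ref{Phi}) against $\ket{e_0}\bra{e_0}$ gives
\begin{equation}
-\frac\theta2U'(\rho_0)=\sum_j(\rho_0-\rho_j)
\left(|\alpha_{0j}|^2+|\alpha_{j0}|^2\right)\ge0 .
\end{equation}
The spectrum is symmetric, so $|\rho_i|\le\Lambda$, where $\Lambda$ is the
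largest root of $V'(s)=\omega_0^2s$. On $[-\Lambda,\Lambda]$ we have
$|U''|\le M\equiv\omega_0^2+\max_{|s|\le\Lambda}|V''(s)|$.

We need some decay at infinity. Let $H=L\tanh(\hat x/L)$, and test
(\ref{Phi}) against $H^2\Phi$. The real part is
\begin{equation}
\|\nabla(H\Phi)\|_2^2+\sum_i\rho_iU'(\rho_i)\|He_i\|^2
=\|(\partial_xH)\Phi\|_2^2\le\|\Phi\|_2^2 .
\end{equation}
Since $U''(0)>0$, we have $\rho_iU'(\rho_i)\ge c\rho_i^2$ for all but
finitely many $i$. For the exceptional ones,
$\|He_i\|\le\|\hat xe_i\|<\infty$. Letting $L\to\infty$ shows that
$\hat x\Phi$ and $\hat x\nabla\Phi$ are Hilbert--Schmidt. The same holds for
$\hat y$ and, by taking adjoints, for multiplication from the right.

We may therefore test (\ref{Phi}) against
$x\cdot\nabla\Phi=\frac12\{a^\dagger,[a,\Phi]\}+{\rm h.c.}$ In two
dimensions the Laplacian drops out upon integration by parts, and we are
left with
\begin{equation}
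\sum_{i,j}|\alpha_{ij}|^2(\rho_i-\rho_j)\left[U'(\rho_i)+U'(\rho_j)\right]=0 .
\end{equation}
On the other hand, $\|a^\dagger e_i\|^2-\|ae_i\|^2=1$ gives
$\tr U(\Phi)=\sum_{i,j}|\alpha_{ij}|^2[U(\rho_i)-U(\rho_j)]$. Both sums
converge absolutely by the decay just shown. Combining them, we obtain the
virial identity
\begin{equation}\label{vir}
\tr U(\Phi)=\sum_{i,j}|\alpha_{ij}|^2\Big\{U(\rho_i)-U(\rho_j)
-\tfrac12(\rho_i-\rho_j)\left[U'(\rho_i)+U'(\rho_j)\right]\Big\}.
\end{equation}
The curly bracket is the error of the trapezoidal rule for $\int U'$, and is
at most $\frac14M(\rho_i-\rho_j)^2$. Testing (\ref{Phi}) against $\Phi$
gives $D(\Phi)=-\frac\theta2\tr\Phi U'(\Phi)\le\frac\theta2M\tr\Phi^2$.
Hence
\begin{equation}
\tfrac12(\omega_0^2-\omega^2)\tr\Phi^2\le\tr U(\Phi)\le\tfrac14MD(\Phi)
\le\tfrac18M^2\theta\tr\Phi^2 ,
\end{equation}
which proves (vi).

The argument also answers the question of \cite{DJN2}. There the field is
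hermitian and static, and $V$ is a $C^2$ double-well potential that is
positive apart from a second order zero at the origin. By Lemma 2 of that
paper, the spectrum of any soliton lies between the two minima. On this
interval $V\ge\frac12\omega_0^2s^2$ and $|V''|\le M$ for some
$\omega_0,M>0$, and the steps above apply with $\Phi=\phi$ and $U=V$. With
$d$ noncommutative planes, $D$ and the right side of (\ref{vir}) are summed
over the planes, and the left side becomes $d\tr V+(d-1)D/\theta\ge\tr V$.
So in every even space dimension there is no soliton, radial or not, for
$\theta<4\omega_0^2/M^2$.

We have used the operator ordering of \cite{KKK}, where it was pointed out
that a vertex $\bar\phi*\bar\phi*\phi*\phi$ might change the existence and
properties of $Q$-balls. Replacing any fraction of an attractive quartic
term by this vertex adds a positive multiple of $\tr[\phi^\dagger,\phi]^2$
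to (\ref{split}). The extra term is nonnegative and vanishes on translates
of diagonal fields, so (i)--(v) are unchanged. We have not shown that the
ground state profile is unique, and for $K>3$ we have not decided whether a
ground state exists exactly at $Q_c$. All our statements concern the
classical energy and evolution. Loop corrections, where UV/IR mixing enters
\cite{KKK,Xio}, require a separate analysis.

\end{document}
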